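\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Schubert Eisenstein series. Analytic continuation and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
\label{false}
Let $G$ be a split simply connected semisimple group over $\Q$, with a Borel
subgroup $B$. For an element $w$ of the Weyl group let
$X_w^\circ=B\backslash BwB$ be the Schubert cell, and $X_w$ its closure.
Let $f_\nu$ be the spherical function on $G(\A)$ given in the Iwasawa
decomposition by $f_\nu(bk)=|b|^{\nu+\rho}$. D.~Bump and Y.~Choie \cite{bc}
introduced the {\em Schubert Eisenstein series}
$$E_w(g,\nu)=\sum_{\gamma\in X_w(\Q)}f_\nu(\gamma g),\qquad g\in G(\R).$$
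It converges if $\re\langle\nu,\check\alpha\rangle>1$ for all simple roots
$\alpha$. It is the height zeta function of $X_w$, and for the longest
element it is the usual Eisenstein series.

Bump and Choie proved that the six series attached to $GL_3$ continue
meromorphically to all $\nu$, and conjectured the same for all $G$ and $w$.
Y.~Choie and J.~Getz \cite{cg} refined the conjecture and proved it for many
degenerate series, by Poisson summation. Continuation is meant in the sense
customary for Eisenstein series: locally in $\nu$, after multiplication by a
nonzero holomorphic function of $\nu$, the series becomes holomorphic in $\nu$
and continuous in $(g,\nu)$.

Our first result is that the conjecture is false.

{\bf Theorem.} {\em Let $G=SL_5$, and let $w$ be the element of length 8 defined
in~\ref{example}. Then $E_w(g,\nu)$ has no meromorphic continuation to all $\nu$.}

If $w$ lies in a standard Levi subgroup, then $E_w$ restricts to the
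corresponding series of that subgroup. So the conjecture fails whenever the
Dynkin diagram contains $A_4$, in particular for every simple group of rank at
least 5.

\subsection{}
\label{true}
Our second result is that all these series do continue across the boundary of
the domain of convergence. Let $E_w^\circ$ be the sum over $X_w^\circ(\Q)$, so that
$E_w=\sum_{v\le w}E_v^\circ$. Let $R_w$ be the set of positive roots $\beta$
with $w^{-1}\beta<0$. A weight $\mu$ defines the height
$H_\mu(\gamma)=f_{\mu-\rho}(\gamma)^{-1}$.

{\bf Theorem.} {\em Let $G$ and $w\ne1$ be arbitrary.

a) There is $\delta>0$ such that
$\prod_{\beta\in R_w}(\langle\nu,\check\beta\rangle-1)\cdot E_w^\circ(g,\nu)$
extends holomorphically to the domain
$\re\langle\nu,\check\beta\rangle>1-\delta,\ \beta\in R_w$,
with polynomial growth in vertical strips.

b) Suppose $\langle\mu,\check\beta\rangle>0$ for all $\beta\in R_w$. Let $a$ be
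the maximum of $(1+\langle\rho,\check\beta\rangle)/\langle\mu,\check\beta\rangle$
over $R_w$, and let $b$ be the number of roots where it is attained. Then
$$\#\{\gamma\in X_w^\circ(\Q):\ H_\mu(\gamma)\le T\}=T^aP(\log T)+O(T^{a-\delta'})$$
for a polynomial $P$ of degree exactly $b-1$ and some $\delta'>0$.}

Part b) applies to every Schubert cell of every partial flag variety, with any
ample polarization. It is the strong form of the Batyrev--Manin asymptotic,
with all the logarithmic terms and a power saving.

\subsection{}
We deduce Theorem~\ref{true} from Theorem~\ref{zeta}, which concerns
compactifications of a graded unipotent group that are equivariant for
dilations and for translations on {\em one} side. Results of this type are
known for flag varieties \cite{fmt}, for compactifications of vector groups
\cite{ct2}, and for {\em two-sided} compactifications of unipotent groups
\cite{st}. The last two papers expand the height zeta function into Euler
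products. For the infinite dimensional representations this uses the
invariance of the height on both sides, which Schubert cells do not have in general.

We use a contracting torus action instead. The rational points with given
denominators form a product of local sets, and dilations break this product
into polynomial orbits on a nilmanifold. The theorem of B.~Green and T.~Tao
\cite{gt} reduces their equidistribution to a statement about poles of
characters along the boundary. This is carried out in section 3, and the
summation over denominators in section 4.

Section 2 is independent of the rest. There we compute one Fourier coefficient
of $E_w$ for $SL_5$ and find an Euler product whose zeros accumulate at a finite
point. This way of obstructing continuation goes back to T.~Estermann \cite{e};
for a height zeta function of a cubic surface see \cite{bs}.

\section{A Fourier coefficient on $SL_5$}

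\subsection{}
\label{example}
In this section $G=SL_5$ acts on row vectors, and $B$ is upper triangular.
A coset $Bg$ is the flag $V_1\subset\dots\subset V_4$, where $V_i$ is spanned by
the last $i$ rows of $g$. Let $g^{(i)}$ be the exterior product of these rows.
We use coordinates $s\in\C^4$ for $\nu+\rho$ such that
$$f_s(g)=\prod_v\prod_{i=1}^4\|g^{(i)}\|_v^{-s_i}.$$
The norm is Euclidean at the real place, and is the maximum norm at a prime $p$.

Let $U$ be the unipotent radical of the standard parabolic subgroup with blocks
$(2,2,1)$. An element $x\in U$ has the rows
$$\begin{array}{ll}
R_1=(1,0,x_{13},x_{14},x_{15}),\qquad&R_2=(0,1,x_{23},x_{24},x_{25}),\\
R_3=(0,0,1,0,x_{35}),&R_4=(0,0,0,1,x_{45}),\qquad R_5=e_5.
\end{array}$$
Let $w$ be the permutation matrix such that the rows of $wx$, from top to
bottom, are $R_5,R_3,R_4,R_1,R_2$. Then $x\mapsto Bwx$ identifies $U$ with
$X_w^\circ$. Put $F_k=\langle e_k,\dots,e_5\rangle$. The closed conditions
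\begin{equation}
\label{schub}
V_1\subset F_2,\qquad V_3\cap F_4\ne0
\end{equation}
hold on $X_w^\circ$, hence on $X_w$. A flag satisfying (\ref{schub}) lies in
$X_w^\circ$ as soon as $V_2\cap F_3=0$ and $e_5\notin V_4$. Indeed, $U$ is
transitive on such pairs $V_2\subset V_4$, and (\ref{schub}) forces
$V_1=V_2\cap F_2$ and $V_3=V_2+(V_4\cap F_4)$.

Let $\psi$ be the standard character of $\Q\backslash\A$, and let
$\lambda(x)=x_{14}+x_{23}+x_{35}$. This is an additive character of $U$. We study
$$W(s)=\int_{U(\Q)\backslash U(\A)}E_w(x,s)\,\psi(\lambda(x))\,dx.$$
It is also an integral over the compact manifold $U(\Z)\backslash U(\R)$.
Therefore Theorem~\ref{false} follows from the next statement, which we prove
in~\ref{orbits}--\ref{zeros}.

{\bf Theorem.} {\em $W(s)$ has no meromorphic continuation to $\C^4$.}

\subsection{}
\label{orbits}
The $U(\Q)$-orbit of a flag contributes nothing to $W(s)$ unless $\lambda$
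vanishes on the stabilizer of this flag in $U$. If it does vanish, we call the
flag {\em relevant}.

{\bf Lemma.} {\em A relevant flag in $X_w(\Q)$ either lies in $X_w^\circ$, or is
spanned successively by the rows $R_2,R_3,R_5,R_1$ of some $x\in U(\Q)$.}

{\em Proof.} We take orthogonal complements for the trace form. The character
$\lambda$ is the pairing with $E_{41}+E_{32}+E_{53}$. So relevance yields a
matrix $\xi$ such that $V_i\xi\subset V_{i-1}$ for $1\le i\le5$ (here $V_0=0$,
$V_5=\Q^5$), and such that $\xi-E_{41}-E_{32}-E_{53}$ preserves $F_3$ and $F_5$. Thus
$$e_5\xi\in e_3+F_5,\qquad e_3\xi\in e_2+F_3,\qquad e_4\xi\in e_1+F_3.$$
In particular, $\xi$ is injective on $F_3$.

If $e_5\in V_3$, the flag is spanned successively by
$e_5\xi^2,\ e_5\xi,\ e_5,\ e_4\xi$. These vectors have the form $R_2,R_3,R_5,R_1$.

Otherwise $V_3$ contains a vector $v\in e_4+F_5$. Then $v\xi\in e_1+F_3$ lies in
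$V_2$ but not in $V_1$. The line $V_1\subset F_2$ is killed by $\xi$, so it is not
contained in $F_3$. Hence $V_2\cap F_3=0$, and $V_3\cap F_3=\langle v\rangle$.
It follows that $e_5\xi\notin V_3$, so $e_5\notin V_4$, and the flag lies in
$X_w^\circ$. $\Box$

\subsection{}
\label{arch}
Unfolding the two orbits of the Lemma gives two products of local integrals.
Both archimedean integrals have the form
$$I(s)=\int_{\R^d}\prod_{i=1}^4Q_i(x)^{-s_i/2}\,\psi_\infty(\lambda(x))\,dx .$$
Here the polynomials $Q_i\ge1$ are the squared norms, $Q_i(0)=1$, and
$Q=\prod Q_i$ satisfies $Q\ge1+|x|^2$, because every coordinate occurs, up to
sign, among the minors.

{\bf Lemma.} {\em $I(s)$ continues to a nonzero meromorphic function on $\C^4$.}

{\em Proof.} This is the argument of \cite{b}. The module
$\C(s)[x,Q^{-1}]\prod Q_i^{-s_i/2}\psi_\infty(\lambda)$ over the Weyl algebra with
coefficients in $\C(s)$ is holonomic. So its quotient by the images of the
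partial derivatives is finite dimensional over $\C(s)$. Apply this to the classes of
$1,Q^{-1},Q^{-2},\dots$ and integrate. For $\re s_i\gg0$ we get a relation
$\sum_{k=0}^ma_k(s)I(s_1+2k,\dots,s_4+2k)=0$ with polynomial coefficients.
After a shift of $s$ we may assume $a_0\ne0$, and then the relation continues $I$.
If $s_1=\dots=s_4\to+\infty$, the mass of the integrand concentrates at $x=0$,
so $I\ne0$. $\Box$

\subsection{}
\label{small}
The second orbit is parametrized by $x_{14},x_{23},x_{24},x_{25},x_{35}$, with
the other entries equal to zero. At a prime $p$ its four norms are
$$\|R_2\|,\qquad\|R_2\wedge R_3\|,\qquad\max(1,|x_{24}|),\qquad
\max(1,|x_{24}|,|x_{14}|).$$
The integral over $x_{14}$ vanishes unless $x_{24}\in\Z_p$, and then it equals
$1-p^{-s_4}$. What remains is the unramified Jacquet integral for $SL_3$ in the
indices $2,3,5$. By \cite{cs} it equals
$(1-p^{-s_1})(1-p^{-s_2})(1-p^{1-s_1-s_2})$. So the contribution of this orbit
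is meromorphic on $\C^4$.

\subsection{}
\label{local}
We turn to the open orbit. Let
$J_p=\int_{U(\Q_p)}f_{s,p}(wx)\psi_p(\lambda(x))\,dx$, and put
$$t_i=p^{-s_i},\qquad u=pt_1t_2t_3,\qquad y=pt_4,\qquad z=p^2t_2t_3^2y.$$

{\bf Proposition.} {\em For $\re s_i\gg0$ we have $J_p=(1-t_2)(1-t_4)P_p$, where}
\begin{multline*}
P_p=1-u-uy\bigl[(1-t_3)+(1-t_2)pt_3+(1-t_1)p^2t_2t_3\bigr]\\
+\Bigl(1-\frac1p\Bigr)\frac{z-t_1z^2\bigl(1+(1-t_1)pt_2\bigr)}{1-z}.
\end{multline*}

{\em Proof.} The {\em pole order} of $x\in\Q_p$ is $\max(0,-v_p(x))$.

We first integrate over the last column. Let $r_i\in\Q_p^4$ consist of the first
four entries of $R_i$. Let $W_1\subset\dots\subset W_4$ be spanned successively
by $r_2,r_1,r_4,r_3$, and let $p^{h_i}$ be the norm of the exterior product of the
first $i$ of these vectors; so $h_4=0$. Put $L_i=W_i\cap\Z_p^4$.
Let $\chi$ be the linear form on $\Q_p^4$ with $\chi(r_i)=x_{i5}$. Passing from
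the last column to $\chi$ preserves the measure, and $x_{35}=\chi(e_3)$. We have
$\|(wx)^{(i)}\|=p^{h_i+n_i}$, where $n_i$ is the maximal pole order of $\chi$ on $L_i$.

For $N=(N_1\le\dots\le N_4)$ put $N_5=\infty$ and
$$\omega(N)=\prod_{i=1}^4t_i^{N_i}\prod_{i:\,N_i<N_{i+1}}(1-t_i).$$
Summing successively over $N_1,\dots,N_4$, we see that $\prod t_i^{n_i}$ is the
sum of $\omega(N)$ over all $N$ with $N_i\ge n_i$. The forms $\chi$ with
$n_i\le N_i$ for all $i$ make up a lattice of volume $p^{\sum N_i}$. The character
$\psi_p(\chi(e_3))$ is trivial on it iff $e_3\in\sum p^{N_i}L_i$. If $p^{-m_i}$
is the distance from $e_3$ to $W_i$, this means that $N_1=0$ and $N_{i+1}\le m_i$
for $i=1,2,3$. So the integral over $\chi$ equals
$t_1^{h_1}t_2^{h_2}t_3^{h_3}\,\Theta(m_1,m_2,m_3)$, where
$$\Theta(m_1,m_2,m_3)=\sum_{N_1=0,\ N_{i+1}\le m_i}\omega(N)\,p^{N_2+N_3+N_4}.$$

Now we integrate over $x_{13},x_{14},x_{23},x_{24}$. The numbers $h_i,m_i$ depend
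only on the classes of these entries modulo $\Z_p$. They are also unchanged by
the substitution $x_{1k}\mapsto x_{1k}+cx_{2k}$, $k=3,4$, with $c\in\Z_p$. Indeed,
both operations move the flag $W_\bullet$ by an element of $GL_4(\Z_p)$ fixing $e_3$.
The substitution multiplies the character by $\psi_p(cx_{24})$. Averaging over
$c$, we may restrict to $x_{24}\in\Z_p$, and then set $x_{24}=0$.

Let $i,j,k$ be the pole orders of $x_{13},x_{14},x_{23}$. The minors give
$$h_1=k,\quad h_2=\max(i,j+k),\quad h_3=\max(i,k);\qquad
m_1=h_1,\quad m_2=h_2-j,\quad m_3=h_3.$$
The integral of $\psi_p$ against a function $g$ of the pole order is $g(0)-g(1)$.
So only $j,k\in\{0,1\}$ occur, with the sign $(-1)^{j+k}$. Fix $k$ and sum over $j$.

The set $i\le k$ has volume $p^k$ and contributes $(1-t_2)u^k\Theta(k,k,k)$. Here
$\Theta(0,0,0)=1-t_4$, and
$$\Theta(1,1,1)=(1-t_4)\Bigl(1+y\bigl[(1-t_3)+(1-t_2)pt_3+(1-t_1)p^2t_2t_3\bigr]\Bigr).$$
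A given $i>k$ contributes
$(1-\frac1p)t_1^k(pt_2t_3)^i\bigl[\Theta(k,i,i)-\Theta(k,i-1,i)\bigr]$.
The difference in brackets consists of the terms with $N_2\le k$ and $N_3=N_4=i$,
so it equals
$$(1-t_2)(1-t_4)(p^2t_3t_4)^i\bigl(1+k(1-t_1)pt_2\bigr).$$
It remains to sum over $i>k$ and to subtract the case $k=1$ from the case $k=0$. $\Box$

\subsubsection{Remark} On the hyperplane $s_3=0$ the formula factors:
$P_p=(1-u)(1-z/p)(1-t_1z)/(1-z)$. So the obstruction below disappears if the
height ignores $V_3$.

\subsection{}
\label{zeros}
Consider the convex domain $\mathcal D\subset\C^4$ given by
$$\re(s_1+s_2+s_3)>1,\qquad\re s_4>10\,(1+|\re s_1|+|\re s_2|+|\re s_3|).$$
It contains points with all $\re s_i$ arbitrarily large. On $\mathcal D$ we have
$|u|<1$ and $P_p-(1-u)=O(p^{-2})$. Also $|1-u|$ is bounded below, uniformly in $p$
and locally uniformly in $s$. Therefore
$$\Pi(s)=\prod_p\frac{P_p}{1-u}$$
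converges absolutely and is holomorphic on $\mathcal D$. Where all $\re s_i$ are large,
$$\prod_pJ_p=\frac{\Pi(s)}{\zeta(s_2)\,\zeta(s_4)\,\zeta(s_1+s_2+s_3-1)}.$$

Suppose $W$ is meromorphic on $\C^4$. By~\ref{orbits}--\ref{small} so is $\Pi$.
We restrict it to the line $s=(1+\sigma,-1,1,60)$. The strip $0<\re\sigma<1$ of
this line lies in $\mathcal D$, so the restriction is a meromorphic function of
$\sigma\in\C$. On the line,
$$u=p^{-\sigma},\quad t_1=u/p,\quad t_2=p,\quad t_3=1/p,\quad y=p^{-59},\quad z=py,$$
and $|P_p-(1-u)|<p^{-40}$ for $|u|\le1$. In particular $\Pi\ne0$ at $\sigma=1/2$,
and $P_p>0$ at $u=1-p^{-40}$. On the other hand, at $u=1$ we find
$$P_p=-\frac{(p-1)^3}{p}\,y-\frac{(p-1)^3}{p^2}\cdot\frac{z^2}{1-z}<0.$$
So for every $p$ the factor $P_p$ has a real zero $\sigma_p\in(0,1)$ with
$p^{-\sigma_p}>1-p^{-40}$. These are zeros of $\Pi$, and they accumulate at
$\sigma=0$. This is impossible for a nonzero meromorphic function.
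Theorems~\ref{example} and~\ref{false} are proved. $\Box$

\section{Points with given denominators}

\subsection{}
\label{setting}
From now on $U\ne1$ is any unipotent group over $\Q$ with an action
$\tau\mapsto\Delta_\tau$ of $\mathbb G_m$ by automorphisms, having only positive
weights on the Lie algebra $\mathfrak u$. We call the $\Delta_\tau$ {\em dilations},
and call a subgroup {\em graded} if it is stable under them.

Let $X\supset U$ be a smooth projective compactification. We assume that right
translations and dilations extend to actions on $X$, and that $X-U$ is a strict
normal crossing divisor with geometrically irreducible components
$D_1,\dots,D_\ell$. Let $\kappa_j$ be the order of the pole of the invariant
volume form along $D_j$. The vector fields generating right translations are
tangent to the $D_j$, so $\kappa_j\ge1$. For a set $J$ of indices, $D_J^\circ$ is
the locus of points lying on exactly those $D_j$ with $j\in J$.

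Choose a projective model of $X$ over $\Z$ on which the $D_j$ extend to effective
Cartier divisors, and smooth metrics on the bundles $\mathcal O(D_j)$ over $X(\R)$.
The inverse norms of the canonical sections are the local heights $H_{j,v}$ on
$U(\Q_v)$. For $\gamma\in U(\Q)$ we call the positive integers
$c_j(\gamma)=\prod_pH_{j,p}(\gamma)$ the {\em denominators} of $\gamma$, and put
$H_j(\gamma)=c_j(\gamma)H_{j,\infty}(\gamma)$.

The letters $C$ and $\eta$ denote large and small positive constants depending
only on these data. They may change from line to line. The number $\epsilon>0$
is arbitrarily small, and implied constants may depend on it. For a tuple $c$
of positive integers we write $|c|=\prod c_j$.

\subsection{}
\label{counts}
Take a lattice in $\mathfrak u$ which is the sum of its weight components.
A sufficiently divisible multiple $\mathfrak u_\Z$ of it has the following
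properties: $\Gamma=\exp\mathfrak u_\Z$ and $K_p=\exp(\mathfrak u_\Z\otimes\Z_p)$
are groups, and all $H_{j,p}$ are right $K_p$-invariant. Outside a finite set of
{\em bad} primes all our data have good reduction, and $H_{j,p}$ is also invariant
under $\Delta_\tau,\ \tau\in\Z_p^\times$. We will enlarge the bad set once,
in~\ref{subgroup}. We count 2 as bad, and denote the product of the bad primes by $Q_0$.

Let $S_p(k)\subset U(\Q_p)/K_p$ be the set where $H_{j,p}=p^{k_j}$ for all $j$.
Let $S(c)\subset U(\Q)/\Gamma$ be the set of points with denominators $c$.
Strong approximation gives the factorization
\begin{equation}
\label{factor}
S(c)=\prod_pS_p(v_p(c)).
\end{equation}
Write $\#S_p(k)=b_p(k)\,p^{\sum k_j(\kappa_j-1)}$. The usual computation of
volumes in local coordinates (see \cite{ct2}, \cite{ct3}) shows that $b_p$ is
bounded for each $p$, and that for good $p$
$$b_p(k)=(p-1)^{\#J}\,p^{-\dim X}\,\#D_J^\circ(\F_p),\qquad J=\{j:\ k_j>0\}.$$
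Moreover, every point of $D_J^\circ(\F_p)$ receives the same volume under reduction.
If $k$ is the $j$-th unit vector, we write $S_{p,j}$ and $b_{p,j}$.
For good $p$ we have $S_p(0)=\{K_p\}$, and $b_{p,j}=1+O(p^{-1/2})$ by the Lang--Weil
estimate. Thus
$$\#S(c)=b(c)\prod_jc_j^{\kappa_j-1},\qquad
b(c)=\prod_pb_p(v_p(c))\ll|c|^\epsilon.$$
If $S(c)$ is nonempty, $\mu_c$ denotes the uniform probability measure on it,
viewed as a measure on the compact manifold $U(\R)/\Gamma$. We give this manifold
the metric induced by a right invariant Riemannian metric on $U(\R)$. Lipschitz and
H\"older norms include the supremum norm.

\subsection{}
\label{subgroup}
Fix a nonempty set $I\subset\{1,\dots,\ell\}$. For a graded $\Q$-subgroup $M$ the
quotient $M\backslash U$ is an affine space. We call $M$ {\em admissible} if the
coordinates of the map $U\to M\backslash U$ have no poles along the $D_j,\ j\in I$.
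The group $U$ is admissible. We fix a minimal admissible subgroup $M=M_I$, and put
$\Gamma_M=\Gamma\cap M$.

A character $\lambda:M\to\mathbb G_a$ is {\em integral} if
$\lambda(\Gamma_M)\subset\Z$, and {\em homogeneous} if it is an eigenvector for
dilations. We fix a norm on the lattice of integral characters.

{\bf Lemma.} {\em After enlarging the set of bad primes the following holds.

a) For good $p$ and $j\in I$, every coset in $S_{p,j}$ has the form $hK_p$ with
$h\in M(\Q_p)$.

b) Let $\lambda\ne0$ be integral and homogeneous. There are $j\in I$ and a positive
integer $n(\lambda)\ll\|\lambda\|$ such that, for good $p\nmid n(\lambda)$, the
proportion of cosets $hK_p\in S_{p,j}$ with $\lambda(h)\in\Z_p$ is at most $C/p$.}

{\em Proof.} Choose a polynomial section $\varsigma$ of $x\mapsto\bar x\in M\backslash U$,
and write $x=h(x)\varsigma(\bar x)$.

a) The map $x\mapsto\varsigma(\bar x)$ is regular on $U\cup D_j^\circ$, also over
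$\Z_p$ for almost all $p$. If $xK_p\in S_{p,j}$, then $x$ is a $\Z_p$-point of this
open set. So $\varsigma(\bar x)\in K_p$, and $xK_p=h(x)K_p$.

b) The map $x\mapsto(\lambda(h(x)),\bar x)$ identifies $\ker\lambda\backslash U$
with $\mathbb G_a\times(M\backslash U)$. By minimality of $M$, the function
$\lambda\circ h$ has a pole, say of order $t\ge1$, along some $D_j$ with $j\in I$.
Let $\Lambda_t$ be the lattice of all integral characters giving a pole of order at
most $t$ along $D_j$. The leading term embeds the free group
$\Lambda_t/\Lambda_{t-1}$ into the sections of $\mathcal O(tD_j)$ over $D_j^\circ$.
This map stays injective modulo almost all $p$, and there are finitely many such
maps to consider.

Let $n(\lambda)$ be the largest integer dividing the class of $\lambda$ in
$\Lambda_t/\Lambda_{t-1}$. If $p\nmid n(\lambda)$, the leading term is nonzero
modulo $p$. It has bounded degree and $D_j$ is geometrically irreducible, so it
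vanishes on a proportion $O(1/p)$ of $D_j^\circ(\F_p)$. If $x$ reduces to any other
point, then $\lambda(h(x))\notin\Z_p$. $\Box$

\subsection{}
\label{GT}
We recall the quantitative Leibman theorem (\cite{gt}, Theorem 2.9), for a fixed
nilmanifold $M(\R)/\Gamma_M$ with a fixed rational filtration. Let $g(n)$ be a
polynomial sequence adapted to the filtration, and let $Y\ge2$. Suppose that for
some $\Psi$ with $\|\Psi\|_\Lip\le1$ and $\int\Psi=0$ the average of $\Psi(g(n))$
over $1\le n\le N$ exceeds $1/Y$ in absolute value. Then there is an integral
character $\lambda\ne0$ with $\|\lambda\|\ll Y^C$ such that, writing
$\lambda(g(n))=\sum_i\alpha_i\binom ni$, the distance from $\alpha_i$ to $\Z$ is
$O(Y^CN^{-i})$ for all $i\ge1$.

We filter $M$ by the subgroups of weights $\ge i$. For $h\in M(\Q)$ the sequence
$\Delta_nh$ is polynomial for this filtration, and is periodic modulo $\Gamma_M$.
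Let $A(h)$ be the mean value of $\Psi(\Delta_nh)$ over a period, with $\Psi$ as above.

{\bf Lemma.} {\em If $|A(h)|>1/Y$, then $\lambda(h)\in\Z$ for some integral
homogeneous character $\lambda\ne0$ with $\|\lambda\|\ll Y^C$.}

{\em Proof.} Apply the theorem for all large $N$. The same character occurs for
infinitely many $N$, so for this character all $\alpha_i,\ i\ge1$, are integers.
Its homogeneous components $\lambda_i$ are integral, and its value on $\Delta_nh$
is $\sum_i\lambda_i(h)n^i$. Hence $d!\,\lambda_i(h)\in\Z$ for all $i$, where $d$ is
the largest weight. Take a nonzero $d!\,\lambda_i$. $\Box$

\subsection{}
\label{equi}
Let $e=(e_j)$ be a tuple of pairwise coprime squarefree integers prime to $Q_0$,
with $e_j=1$ for $j\notin I$. We call such tuples {\em $I$-simple}, and put
$e_{\min}=\min_{j\in I}e_j$. Let $\Sigma(e)\subset M(\Q)/\Gamma_M$ consist of the
classes of those $h$ for which $hK_p\in S_{p,j}$ when $p\mid e_j$, and $h\in K_p$
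when $p\nmid|e|$. By Lemma~\ref{subgroup}~a) and strong approximation for $M$,
\begin{equation}
\label{sigma}
\Sigma(e)=\prod_{j\in I}\prod_{p\mid e_j}S_{p,j}.
\end{equation}

{\bf Proposition.} {\em The average over $\Sigma(e)$ of a Lipschitz function $\Psi$ on
$M(\R)/\Gamma_M$ equals $\int\Psi+O(|e|^\epsilon e_{\min}^{-\eta}\|\Psi\|_\Lip)$.}

{\em Proof.} We may assume $\int\Psi=0$ and $\|\Psi\|_\Lip\le1$. For $n$ prime to
$|e|$ the dilation $\Delta_n$ permutes $\Sigma(e)$. We average over such $n$ and
remove the coprimality condition by M\"obius inversion. The average of $\Psi$
becomes the average over $h\in\Sigma(e)$ of
$$\frac{|e|}{\varphi(|e|)}\sum_{d\,\mid\,|e|}\frac{\mu(d)}d\,A(\Delta_dh).$$
Let $Y\ge2$. This expression is $O(|e|^\epsilon/Y)$, unless $|A(\Delta_dh)|>1/Y$ for
some $d\le Y$. In that case Lemma~\ref{GT} applies to $\Delta_dh$. Multiplying the
character by a power of $d$, we get $\lambda(h)\in\Z$ for an integral homogeneous
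$\lambda\ne0$ with $\|\lambda\|\ll Y^C$.

By (\ref{sigma}) and Lemma~\ref{subgroup}~b), for a given $\lambda$ the proportion
of such $h$ is at most
$$\prod_{p\mid e_j,\ p\nmid n(\lambda)}\frac Cp\ \ll\ \frac{|e|^\epsilon\|\lambda\|}{e_{\min}}.$$
There are $O(Y^C)$ characters to consider. So the average is
$O\bigl(|e|^\epsilon(Y^{-1}+Y^C/e_{\min})\bigr)$. Take
$Y=2e_{\min}^{1/(C+1)}$. $\Box$

\subsection{}
\label{stable}
The next statement says that $\mu_c$ hardly depends on the large denominators.

{\bf Corollary.} {\em For every tuple $a$ with $S(a)\ne\emptyset$ there is a
probability measure $\mu_{I,a}$ on $U(\R)/\Gamma$ such that
$$\mu_{ae}(\Phi)=\mu_{I,a}(\Phi)+O\bigl(|a|^C|e|^\epsilon e_{\min}^{-\eta}\|\Phi\|_\Lip\bigr)$$
for all $I$-simple $e$ prime to $|a|$. Here $ae=(a_je_j)$.}

{\em Proof.} Put $Q=Q_0|a|$, and choose representatives $\gamma_0$ for $S(a)$.
The coordinates on $U$ have poles only along the $D_j$. So the denominators of the
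coordinates of $\gamma_0$ divide $Q^C$. Hence there is a power $m\le Q^C$ of $Q$
such that $\gamma_0^{-1}\Delta_m(K_p)\gamma_0\subset K_p$ for all $p$ and all $\gamma_0$.

Let $h\in\Sigma(e)$. The coset $\Delta_m(h)\gamma_0K_p$ equals $\gamma_0K_p$ for
$p\nmid|e|$, and equals $\Delta_m(hK_p)$ for $p\mid e_j$. In the second case
$\Delta_m$ permutes $S_{p,j}$. By (\ref{factor}) and (\ref{sigma}), the map
$(\gamma_0,h)\mapsto\Delta_m(h)\gamma_0\Gamma$ is a bijection
$S(a)\times\Sigma(e)\to S(ae)$.

The function $\Psi_{\gamma_0}(x)=\Phi(\Delta_m(x)\gamma_0\Gamma)$ is well defined on
$M(\R)/\Gamma_M$. Its Lipschitz norm is $O(m^C\|\Phi\|_\Lip)$, because right
translation by $\gamma_0$ is an isometry. Define $\mu_{I,a}(\Phi)$ as the average of
$\int\Psi_{\gamma_0}$ over $\gamma_0$, and apply Proposition~\ref{equi}. $\Box$

\section{Continuation of height zeta functions}

\subsection{}
\label{zeta}
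We keep the setting of~\ref{setting}. For $\phi\in C^1(X(\R))$ and $s\in\C^\ell$ put
$$Z(s,\phi)=\sum_{\gamma\in U(\Q)}\phi(\gamma)\prod_jH_j(\gamma)^{-s_j}.$$

{\bf Theorem.} {\em The series converges absolutely for $\re s_j>\kappa_j$. There is
$\delta>0$ such that $\prod_j(s_j-\kappa_j)\cdot Z(s,\phi)$ extends holomorphically
to $\re s_j>\kappa_j-\delta$. It is $O((1+\|s\|)^C\|\phi\|_{C^1})$ when $\re s$
stays in a compact subset of this domain.}

We treat the finite places in~\ref{smooth}--\ref{mellin}, and the real place
in~\ref{real}.

\subsection{}
\label{smooth}
Let $T\ge1$. Choose a smooth function $\omega_0\ge0$ on $\R_{>0}$, supported in
$|\log t|\le1/(10T)$, with $\int\omega_0\,dt/t=1$ and with $k$-th derivative
$O_k(T^{k+1})$. Its Mellin transform $\hat\omega_0(z)=\int\omega_0(t)t^z\,dt/t$
satisfies $|\hat\omega_0(z)|\ge1/2$ for $|z|\le T$. Put $\omega(t)=t\omega_0'(t)$,
so that $\hat\omega(z)=-z\hat\omega_0(z)$. For $y\in\R_{>0}^\ell$ let
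$$F(y,\Phi)=\sum_c\frac{b(c)}{|c|}\,\mu_c(\Phi)\prod_j\omega(c_j/y_j).$$
This vanishes unless all $y_j\ge1/2$. Let $y_*=\max y_j$. The trivial bound is
\begin{equation}
\label{trivial}
F(y,\Phi)\ll T^Cy_*^\epsilon\sup|\Phi|.
\end{equation}

{\bf Proposition.} {\em $F(y,\Phi)\ll T^Cy_*^{-\eta}\|\Phi\|_\Lip$.}

{\em Proof.} We may assume $y_*\ge2$ and $\|\Phi\|_\Lip\le1$. We omit the factors
$T^Cy_*^\epsilon$ from the error terms. Let $L$ be a large constant, to be chosen below.
One of the $\ell$ intervals $(y_*^{L^{-i-1}},y_*^{L^{-i}})$, $0\le i<\ell$, contains
none of the $y_j$. Write it as $(R,R^L)$, and let $I=\{j:\ y_j\ge R^L\}$. This set is
nonempty. Since $R\ge y_*^{L^{-\ell}}$, it is enough to save a power of $R$.

For $j\in I$ let $e_j$ be the product of the good primes which divide $c_j$ exactly
once and divide no other $c_i$. For $j\notin I$ let $e_j=1$. Write $c=ae$.
If $a$ arises in this way, then the tuples $c$ giving this $a$ are exactly the $ae$
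with $e$ an $I$-simple tuple prime to $|a|$. Also
$b(ae)=b(a)\prod_j\prod_{p\mid e_j}b_{p,j}$.

First we discard the terms with $a_j>R$ for some $j\in I$. The number $a_j$ is at
most $Q_0$ times the squarefull part of $c_j$ times $\prod_{i\ne j}\gcd(c_i,c_j)$.
So one of these $\ell$ factors exceeds $(R/Q_0)^{1/\ell}$. Such $c$ have density
$O(R^{-1/(2\ell)})$ in the box $c_j\le2y_j$, and their contribution is
$O(R^{-1/(2\ell)})$.

In the remaining terms $|a|\le(2R)^\ell$ and $e_{\min}\ge R^{L-1}/2$.
By Corollary~\ref{stable}, replacing $\mu_{ae}$ by $\mu_{I,a}$ costs
$O(R^{C\ell-\eta(L-1)})$. We fix $L$ so that this is $O(R^{-1})$.

After this replacement $\Phi$ no longer interacts with $e$. Choose $j\in I$, fix $a$
and all $e_i$ with $i\ne j$, and put $Q'=Q_0|a|\prod_{i\ne j}e_i$.
By Mellin inversion the sum over $e_j$ equals
$$\frac1{2\pi i}\int_{\re z=1}\hat\omega(z)\Bigl(\frac{y_j}{a_j}\Bigr)^z
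\prod_{p\nmid Q'}\bigl(1+b_{p,j}\,p^{-1-z}\bigr)\,dz.$$
Since $b_{p,j}=1+O(p^{-1/2})$, the product is $\zeta(1+z)$ times a function which is
holomorphic and $O(Q'^{\,\epsilon})$ for $\re z\ge-1/4$. The pole at $z=0$ is
cancelled by the zero of $\hat\omega$. Moving the contour to $\re z=-1/4$ gives the
bound $O((y_j/a_j)^{-1/4})=O(R^{-1/4})$. The other variables are summed trivially. $\Box$

\subsection{}
\label{mellin}
Fix $0<\theta\le1$, and let $\|\cdot\|_\theta$ be the H\"older norm of exponent
$\theta$. For $\re z_j>0$ put
$$D(z,\Phi)=\sum_cb(c)\,\mu_c(\Phi)\prod_jc_j^{-1-z_j}.$$

{\bf Corollary.} {\em There is $\delta>0$, depending on $\theta$, such that
$\prod z_j\cdot D(z,\Phi)$ extends holomorphically to $\re z_j>-\delta$. It is
$O((1+\|z\|)^C\|\Phi\|_\theta)$ for $\re z$ in compact subsets of this domain.}

{\em Proof.} Let $\|\Phi\|_\theta\le1$ and $0<r\le1$. Then $\Phi$ is uniformly within
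$O(r^\theta)$ of a function of Lipschitz norm $O(1/r)$. Take for $r$ a small negative
power of $2y_*$, and combine Proposition~\ref{smooth} with (\ref{trivial}).
We get $F(y,\Phi)\ll T^C\prod y_j^{-\delta}$ for some $\delta>0$. For $\re z_j>0$,
$$\int F(y,\Phi)\prod_jy_j^{-z_j}\frac{dy_j}{y_j}
=D(z,\Phi)\prod_j\bigl(-z_j\hat\omega_0(z_j)\bigr).$$
The left side is holomorphic for $\re z_j>-\delta$, and is $O(T^C)$ for $\re z$ in
compact subsets. Dividing by $\prod\hat\omega_0(z_j)$, we obtain the claim in the
region $|z_j|<T$. Now $T$ is arbitrary. $\Box$

\subsection{}
\label{real}
Put $h_s=\prod_jH_{j,\infty}^{-s_j}$, and define a function on $U(\R)/\Gamma$ by
$$\Phi_s(x)=\sum_{\gamma\in\Gamma}\phi(x\gamma)h_s(x\gamma).$$

{\bf Lemma.} {\em There is $\theta>0$ such that $\Phi_s$ is holomorphic for
$\re s_j>\kappa_j-1/2$, with values in the H\"older space of exponent $\theta$.
For $\re s$ in compact subsets, $\|\Phi_s\|_\theta\ll(1+\|s\|)\|\phi\|_{C^1}$.}

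{\em Proof.} Assume $\|\phi\|_{C^1}\le1$. Local coordinates on $X(\R)$ show that
$h_\sigma$ is integrable on $U(\R)$ for real $\sigma_j>\kappa_j-1$. The vector fields
generating right translations are tangent to the boundary. So the derivatives of
$\log H_{j,\infty}$ and of $\phi$ along them are bounded. Thickening each point
$x\gamma$ on the right by a small neighbourhood of the identity, we obtain
\begin{equation}
\label{sumint}
\sum_{\gamma\in\Gamma}h_\sigma(x\gamma)\ll\int_{U(\R)}h_\sigma<\infty,
\qquad\sigma_j>\kappa_j-1.
\end{equation}

Let $v\in U(\R)$ be at distance $r\le1$ from the identity. Then
$vx=x\cdot x^{-1}vx$, and the logarithm of $x^{-1}vx$ has size $O(r(1+|x|)^C)$, where
$|x|$ is the size of the coordinates of $x$. These coordinates have poles only along
the boundary, so $(1+|x|)^{C\theta}\ll\prod_jH_{j,\infty}(x)^{1/4}$ for small $\theta$.
The same holds with $vx$ on the right side, after decreasing $\theta$.
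Use the inequality $|e^\alpha-e^\beta|\le\min(1,|\alpha-\beta|)(|e^\alpha|+|e^\beta|)$
and $\min(1,t)\le t^\theta$. With $\sigma_j=\re s_j-1/4$ we get
$$|(\phi h_s)(vx)-(\phi h_s)(x)|\ll(1+\|s\|)\,r^\theta\,\bigl(h_\sigma(vx)+h_\sigma(x)\bigr).$$
Summing by (\ref{sumint}) gives the bound on $\|\Phi_s\|_\theta$. Holomorphy follows
from this bound and from the holomorphy of the values $\Phi_s(x)$. $\Box$

Grouping the rational points by their denominators, we have
\begin{equation}
\label{ZD}
Z(s,\phi)=D(s-\kappa,\Phi_s).
\end{equation}
So Theorem~\ref{zeta} follows from Corollary~\ref{mellin} and the Lemma. $\Box$

\subsection{}
\label{count}
Let $l_1,\dots,l_\ell>0$, and let $q$ be a smooth real function on $X(\R)$.
Consider the height $H=e^q\prod H_j^{l_j}$. Let $a=\max\kappa_j/l_j$, and let $b$ be
the number of indices where the maximum is attained.

{\bf Corollary.} {\em $\#\{\gamma\in U(\Q):H(\gamma)\le T\}=T^aP(\log T)+O(T^{a-\delta'})$
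for a polynomial $P$ of degree exactly $b-1$ and some $\delta'>0$.}

{\em Proof.} By Theorem~\ref{zeta} the series $\sum H(\gamma)^{-t}=Z(tl,e^{-tq})$
continues to a half-plane $\re t>a-\delta''$, with polynomial growth and with no pole
except $t=a$. For real $t$ near $a$ the function $\Phi_{tl}$ lies between two positive
constants. So by (\ref{ZD}), as $t$ decreases to $a$, the series is comparable to
$D(tl-\kappa,1)$. By~\ref{counts}, $D(z,1)$ is $\prod\zeta(1+z_j)$ times an Euler
product which converges absolutely and is positive for real $z_j\ge0$. Hence the pole
has order exactly $b$. For a Dirichlet series with positive coefficients these
properties imply the stated asymptotic (\cite{ct1}, Appendix A). $\Box$

\subsection{}
It remains to deduce Theorem~\ref{true}. Let $N$ be the unipotent radical of $B$,
and $N^-$ the opposite subgroup. The group $U=N\cap w^{-1}N^-w$ acts simply
transitively on $X_w^\circ$ from the right. Conjugation by the cocharacter
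$2\check\rho$ provides the dilations.

Choose a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$, and let $X\to X_w$ be the
Bott--Samelson resolution, with its smooth model over $\Z$. It is $B$-equivariant,
it is an isomorphism over the cell, and it satisfies the assumptions
of~\ref{setting}. Its boundary divisors $D_j$ correspond to the roots
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, which exhaust $R_w$.
Let $\mathcal L_\mu$ be the pullback to $X$ of the line bundle of a dominant weight
$\mu$. Its extremal section, which does not vanish on the cell, has divisor
$\sum\langle\mu,\check\beta_j\rangle D_j$. The anticanonical bundle is
$\mathcal L_\rho(\sum D_j)$ (see \cite{bk}, \S2.2). Since the $D_j$ form a basis of
the Picard group, $\kappa_j=1+\langle\rho,\check\beta_j\rangle$.

The local factors of $f_{\mu-\rho}(wxg)$ are the norms of the extremal section, for
the integral model at the finite places, and for a smooth metric depending on $g$ at
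the real place. By linearity in the weight,
$$E_w^\circ(g,\nu)=Z(s,\phi_{g,\nu}),\qquad s_j=\langle\nu+\rho,\check\beta_j\rangle,$$
where $\log\phi_{g,\nu}$ is smooth on $X(\R)\times G(\R)$ and linear in $\nu+\rho$.
Note that $s_j-\kappa_j=\langle\nu,\check\beta_j\rangle-1$. So Theorem~\ref{zeta}
gives part a). Its bounds are locally uniform in $g$, and therefore the continuation
is continuous in $(g,\nu)$ by Vitali's theorem. Part b) is Corollary~\ref{count} with
$l_j=\langle\mu,\check\beta_j\rangle$. $\Box$

\end{document}
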